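\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title[The last fourteen candidates]{The last fourteen candidates for regular ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is regular if congruences are the only obstruction to its representing a positive integer. Fourteen of the 913 ternary forms listed by Jagy, Kaplansky and Schiemann are not known to be regular. We prove that each of them represents all locally represented squarefree integers from $10^{12}$ on ($10^{16}$ for one form), and is regular unless it already fails below that bound. This reduces the classification of regular ternary forms to an explicit finite computation, which we do not carry out. The proof is a larger sieve on an ellipsoid. It uses the recently announced proof of the Riemann hypothesis for Dirichlet $L$-functions, and no hypothesis on modular $L$-functions.
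\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f=[f_1,f_2,f_3,f_4,f_5,f_6]=f_1x^2+f_2y^2+f_3z^2+f_4yz+f_5xz+f_6xy
$$
be a positive definite form with integer coefficients. A positive integer $n$ is {\it locally represented} by $f$ if $f=n$ is soluble in $\z_p$ for all primes $p$. We call $n$ an {\it exception} of $f$ if it is locally represented but $f=n$ has no solution in $\z$. An exception is {\it reduced} if it is not a square multiple of a smaller one. A form without exceptions is {\it regular}.

The problem of finding all regular ternary forms goes back to Dickson \cite{D}. The diagonal case was settled by Jones and Pall \cite{JP}, and Watson \cite{W1} showed that the full list of primitive classes is finite. In 1997, Jagy, Kaplansky and Schiemann \cite{JKS} showed that it has at most 913 members, and left 22 of these undecided. Oh \cite{O} settled eight. The analogous problem for triangular forms has since been solved by Kim and Oh \cite{KO}, but the other fourteen quadratic forms have remained open. Lemke Oliver \cite{LO}, following Ono and Soundararajan \cite{OS}, proved them regular under the Riemann hypothesis for both Dirichlet and modular $L$-functions.

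A proof of the Riemann hypothesis for Dirichlet $L$-functions has now been given in a preprint of Liu \cite{Liu}, which follows Lean formalizations by Alp\"oge and Sernau. The modular case is, as far as we know, still open. Without it one has the method of Duke and Schulze-Pillot \cite{DS}, which becomes effective once Siegel zeros are excluded (see Wang \cite{Wa} for another ternary form). That method saves only a small power of $n$, and we know of no bound obtained from it that a computation could reach.

Here we prove that {\it every reduced exception of the fourteen forms is less than $10^{12}$, except that for $[3,6,14,4,2,2]$ the bound is $10^{16}$} (Theorem \ref{main}). We have not tested the integers below these bounds, so we do not claim that the forms are regular. That test is all that remains. The theorem of \cite{Liu} enters only in Lemma \ref{grh}, for $\zeta(s)$ and quadratic characters, and a reader who prefers may regard it as a hypothesis.

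The method is as follows. Each candidate lies in a lattice $M$ of class number one. Rational isometries, used as in \cite{O,KO}, show that an exception forces all the lattice points of an ellipsoid into a small part of the available residue classes, usually one sixth. By the Ramanujan bound in weight two, modulo a split prime these points then lie on about one sixth of the lines of the quadric. Two points on a common line have squared distance divisible by that prime. So the product of all the squared distances has more prime factors than its size allows. The last step is the idea of Gallagher's larger sieve \cite{G}, and Cilleruelo and C\'ordoba \cite{CC} use such a product for points on a circle. Moving representations by split primes is the idea of Linnik \cite{Li}; see \cite{SP} for the version with neighbours and \cite{EMV} for the use of a spectral gap. We have not seen these ideas combined before.

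A {\it lattice} is a free $\z$-module $M$ of rank three with a positive definite quadratic map $Q:M\to\z$. We call $Q(v)$ the norm of $v$, and put $B(u,v)=Q(u+v)-Q(u)-Q(v)$. The discriminant is half the determinant of $B$. We write
$$
R(m,M)=\{v\in M:Q(v)=m\},\qquad r(m,M)=|R(m,M)|,
$$
and denote by $\tau_u(v)=v-B(u,v)u/Q(u)$ the reflection in $u$. The spinor norm is $\theta$. For the standard theory we refer to \cite{Ki,OM}.

\section{Preliminaries}

Throughout, $M=M(d)$ is one of the six lattices in Table 1. It has squarefree discriminant $d$ and class number one (see \cite{W2}). If $M_p$ is isotropic, it contains a hyperbolic plane and represents every element of $\z_p$. If $M_p$ is anisotropic, it consists of all vectors of $\q_pM$ with integral norm. In that case $p^2\mid Q(v)$ implies $v\in pM_p$, every reflection preserves $M_p$, and by Witt's theorem $O(M_p)$ is transitive on the vectors of a given norm.

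\begin{table}[ht]
\caption{Six lattices of class number one}
\small
\begin{tabular}{|c|l|l|c|c|}
\hline
$d$ & vectors $(a,b,c)\in\z^3$ & $Q$ & anisotropic at & $\rho$\\
\hline
2 & $a+b+c$ even & $(a^2+b^2+c^2)/2$ & 2 & 5.53\\
5 & all & $(a^2+b^2+c^2+3(a+b+c)^2)/2$ & 5 & 2.62\\
14 & all & $(a^2+b^2+c^2+9(a+b+c)^2)/2$ & 2 & 2.09\\
15 & $2\mid a-c$, $2\mid b$ & $(a^2+b^2+15c^2)/4$ & 3 & 2.02\\
33 & $2\mid a-b$, $4\mid b-c$ & $(2a^2+3b^2+11c^2)/8$ & 3 & 1.36\\
42 & $2\mid a-b$, $2\mid b-c$ & $(a^2+b^2+42c^2)/4$ & 2, 3, 7 & 3.22\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{orbit}
Let $v_p\in M_p$ have norm $m>0$ for each prime $p$, and let $T$ be a finite set of primes. Then some $v\in R(m,M)$ lies in $O(M_p)v_p$ for all $p\in T$.
\end{lem}

\begin{proof}
Choose $v\in\q M$ of norm $m$, and enlarge $T$ so that $v\in M_p$ outside $T$. For $p\in T$ choose an isometry $\sigma_p$ with $\sigma_pv_p=v$. The lattice with localizations $\sigma_pM_p$ on $T$ and $M_p$ elsewhere contains $v$. It is in the genus of $M$, hence isometric to $M$.
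\end{proof}

Given $m$, let $\chi$ be the character of $\q(\sqrt{-dm})$, let $D$ be its conductor, and put
$$
E=\prod_{p>11}\frac{1-p^{-2}}{1-\chi(p)/p}.
$$

\begin{lem}\label{count}
Let $m$ be squarefree, represented by $M$, and divisible by no anisotropic prime other than $3$. Then $r(m,M)\ge\rho\sqrt m\,E$ if $3\nmid(m,d)$, and $r(m,M)\ge\frac12\rho\sqrt m\,E$ otherwise. If $d=5$ and $m\equiv1\Mod 3$, then $r(m,M)\ge2\rho\sqrt m\,E$.
\end{lem}

\begin{proof}
Siegel's formula gives $r(m,M)=4\pi\sqrt{m/d}\,\prod_p\alpha_p$, where $\alpha_p$ is the limit of $p^{-2j}|\{v\bmod p^j:Q(v)\equiv m\}|$. For $p\nmid2d$ we have $\alpha_p=(1-p^{-2})/(1-\chi(p)/p)$. For every odd isotropic prime, $\alpha_p\ge1-1/p$. For an odd anisotropic prime, $\alpha_p=1+1/p$ if $p\nmid m$ and $\alpha_p=2/p$ if $p\mid m$. Finally, $\alpha_2\ge3/4$ if $d$ is odd, and $\alpha_2=3/2$ if $d$ is even. Multiplying the factors with $p\le11$ gives the stated values.
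\end{proof}

Let $K=\prod_pO^+(M_p)$, and let $q$ be an integer whose prime factors divide $6d$. A {\it cell} is a nonempty subset $C$ of $M/qM$, stable under $(\z/q\z)^\times$, whose distinct $K$-translates are disjoint. We identify $C$ with its inverse image in $M$. Cells with coprime moduli intersect in a cell, and their numbers of translates multiply.

Suppose that $C$ has $N$ translates. We say that $R(m,M)$ is {\it confined to $C$ with density $t/N$} if it is nonempty and lies in the union of $t$ translates $\sigma C$ with $\sigma\in O(M)$. As $R(m,M)$ is stable under $O(M)$, these translates then form the whole $O(M)$-orbit of $C$, and each contains $r(m,M)/t$ of its vectors.

Two kinds of cell modulo $2$ will recur. If $d$ is odd, $M/2M$ has three nonzero classes $u_1,u_2,u_3$ of even norm. They form a basis, and $\tau_{u_i+u_j}$ exchanges $u_i$ and $u_j$. For $v\in M$, either all three of the $B(v,u_i)$ are even or exactly one is. In the latter case we call that $u_i$ the {\it direction} of $v$. The vectors with a given direction form a cell with three translates. If $d$ is even, $M/2M$ has six {\it odd classes}, that is, classes of odd norm. Each contains $2$-adic vectors of every odd norm by Hensel's lemma, so each is a cell with six translates.

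Let $K_C$ be the stabilizer of $C$ in $K$. We call $C$ {\it admissible} if the only quadratic idele class character of $\q$ that is trivial on $\theta(K_C)$ is the trivial one.

\begin{lem}\label{adm}
Let $\psi$ be a quadratic idele class character trivial on $\theta(K_C)$.
\begin{enumerate}[(i)]
\item If $\tau_u,\tau_{u'}\in O(M_p)$ each fix some element of $C$ up to a sign at $p$, then $\psi_p(Q(u)Q(u'))=1$.
\item If $C$ imposes no condition at $p$, then $\psi$ is unramified at $p$. If moreover $p$ is odd and divides $d$, then $\psi(p)=1$.
\item If $3\nmid d$ and the condition at $3$ is to generate a given anisotropic line of $M/3M$, then $\psi$ is unramified at $3$.
\item If $C$ contains vectors of all odd norms modulo $8$, then $\psi$ is unramified at $2$. This applies when the condition at $2$ is a direction or an odd class.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), both reflections stabilize $C$, because distinct translates are disjoint. So $\tau_u\tau_{u'}\in K_C$. For (ii), use the reflections of the Jordan components of $M_p$. For (iii), use those of the plane orthogonal to a lift of the line. For (iv), use $\tau_u$ with $u\in C$ of odd norm.
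\end{proof}

\section{A larger sieve on the ellipsoid}

In this section $m$ is squarefree. In Lemma \ref{lines} and Propositions \ref{sieve} and \ref{bound} we assume that $R(m,M)$ is confined to an admissible cell $C$ with density $\mu\le1/k$, where $k\ge4$. We put
$$
S=R(m,M)\cap C,\qquad s=|S|,\qquad \nu_p=\frac{(\sqrt p+k-1)^2}{k}.
$$

\begin{lem}\label{lines}
For a prime $p\nmid6d$, at most $\nu_p$ of the $p+1$ isotropic lines of $M/pM$ are orthogonal to some vector of $S$.
\end{lem}

\begin{proof}
Let $G$ be the special orthogonal group of $\q M$. Since $M$ has class number one, $G(\mathbb A_f)=G(\q)K$. Hence $Y=G(\q)\backslash G(\mathbb A_f)/K_C$ is the set of $O(M)$-orbits of translates of $C$. Give $Y$ the probability measure induced by counting translates, so that the orbit $y_0$ of $C$ has measure $\mu$.

For each isotropic line $\ell$, choose $h_\ell\in G(\q_p)$ taking $M$ to its $p$-neighbour along $\ell$. The Hecke operator $T_pF(g)=\sum_\ell F(gh_\ell)$ on $L^2(Y)$ is self-adjoint, and is $p+1$ on constants. The group $G$ is the projective group of a definite quaternion algebra, and its one-dimensional automorphic representations are the characters $\psi\circ\theta$. By admissibility only the trivial one occurs in $L^2(Y)$. By the Jacquet--Langlands correspondence \cite{JL}, every other eigenvalue of $T_p$ belongs to a cusp form of weight two, trivial character and level prime to $p$. It therefore has absolute value at most $2\sqrt p$ (Eichler--Shimura; see \cite{De}). The indicator function $F$ of $y_0$ has squared norm $\mu$, and its constant part has squared norm $\mu^2$. So the number of $\ell$ for which $h_\ell$ represents $y_0$ is
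$$
\frac{\langle T_pF,F\rangle}{\langle F,F\rangle}\le\mu(p+1)+2(1-\mu)\sqrt p\le\nu_p.
$$

Now suppose that $\ell$ is orthogonal to $v\in S$, so that $v\in h_\ell M$. Write $h_\ell=\sigma\kappa$ with $\sigma\in G(\q)$ and $\kappa\in K$. Then $\sigma^{-1}v\in R(m,M)$. At the primes dividing $q$ we have $\sigma^{-1}=\kappa$, so $\sigma^{-1}v\in\kappa C$. Thus $\kappa C$ meets $R(m,M)$, and $h_\ell$ represents $y_0$.
\end{proof}

\begin{prop}\label{sieve}
Let $\delta\in\{1,4\}$ divide $Q(v-v')$ for all $v,v'\in S$, and let $m\ge2\delta$. Then
$$
\sum_{p\nmid6d}(1+\chi(p))\max\Big(\frac1{\nu_p}-\frac1s,0\Big)\log p\le\log\frac{2m}\delta.
$$
\end{prop}

\begin{proof}
Let $\Pi$ be the product of the integers $Q(v-v')/\delta$ over the ordered pairs of distinct vectors of $S$. Since $S=-S$, the sum of the $Q(v-v')$ is $2ms^2$. By the inequality of the means,
\begin{equation}\label{arch}
\log\Pi\le s(s-1)\log\frac{2ms}{\delta(s-1)}\le s^2\log\frac{2m}\delta.
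\end{equation}

Let $p\nmid6d$, and suppose that $e=1+\chi(p)>0$. Each $v\in S$ is nonzero modulo $p$ and is orthogonal to exactly $e$ isotropic lines $\ell$. Indeed, $v^\perp$ is a hyperbolic plane if $\chi(p)=1$, and a tangent plane of the isotropic cone if $p\mid m$. Attach to $v$ the $e$ affine lines $v+\ell$. On the one-dimensional space $\ell^\perp/\ell$, the equation $Q=m$ has at most $e$ solutions. By Lemma \ref{lines}, at most $e\nu_p$ affine lines occur in all.

By the Cauchy--Schwarz inequality, there are at least $e(s^2/\nu_p-s)$ triples consisting of $v\ne v'$ and a line attached to both. If $v$ and $v'$ share a line, then $v-v'\in\ell$ modulo $p$, so $p\mid Q(v-v')$. If they share two, then $v\equiv v'\Mod p$, so $p^2\mid Q(v-v')$. Hence $\mathrm{ord}_p\Pi\ge e(s^2/\nu_p-s)$. Comparison with \eqref{arch} gives the result.
\end{proof}

So far we have used nothing about zeros of $L$-functions. We now need lower bounds for $s$ and for the supply of split primes.

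\begin{thm}[{\cite[Theorem 1.1]{Liu}}]\label{rh}
Every zero of a Dirichlet $L$-function with real part strictly between $0$ and $1$ has real part $1/2$.
\end{thm}

Put $a(j)=(1+\chi(j))\Lambda(j)\ge0$, where $\Lambda$ is the von Mangoldt function, and
$$
A(x)=\sum_{j\le x}a(j)\Big(\frac1j-\frac1x\Big).
$$

\begin{lem}\label{grh}
Let $n\ge10^{12}$ and $10^4\le D\le168n$, and put $w=\frac59\log n+6$.
\begin{enumerate}[(i)]
\item For $x>1$ we have $A(x)=\log x+A_0-\eta(x)+\epsilon(x)$, where $A_0$ is constant, $\eta$ is positive and decreasing, and $|\epsilon(x)|\le2w/\sqrt x$.
\item $E>1/\log w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be Euler's constant and $\lambda=\frac12(\log(D/\pi)-\gamma)$. Let $\beta$ be the sum of $\mathrm{Re}(1/z)$ over the nontrivial zeros $z$ of $L(\cdot,\chi)$. By Theorem \ref{rh} we may use the explicit formulas of Lamzouri, Li and Soundararajan. Adding \cite[Lemmas 2.3 and 2.4]{LLS} gives
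\begin{equation}\label{ef}
A(x)=\log x-1-\gamma+\lambda-\beta-\eta(x)+\epsilon(x),
\end{equation}
where
$$
\eta(x)=\frac{\lambda+\beta-\log4\pi}x+\sum_{j\ge2}\frac{x^{-j}}{j(j-1)},\qquad|\epsilon(x)|\le\frac{2\beta+0.047}{\sqrt x}.
$$
As $\lambda>\log4\pi$, the function $\eta$ is positive and decreasing. Since $a(p)+a(p^2)\ge2\log p$, we have
$$
A(400)\ge2\sum_{p\le11}\Big(\frac1{p^2}-\frac1{400}\Big)\log p>0.79.
$$
So \eqref{ef} at $x=400$ gives $0.9\beta\le\lambda+3.627\le\frac12\log n+5.33$. Hence $2\beta+0.047\le2w$, which proves (i).

Now take $x=w^2>400$. From \cite[Lemmas 2.5 and 2.6]{LLS} we have
\begin{align*}
\log L(1,\chi)\ge\ &\sum_{j\le x}\frac{a(j)}j\Big(\frac1{\log j}-\frac1{\log x}\Big)-\log\log x-\gamma+1\\
&-\frac{\gamma+\beta-\lambda}{\log x}-\frac{2w/\sqrt x+3/x}{\log^2x}.
\end{align*}
By \eqref{ef}, $\gamma+\beta-\lambda\le\log x+1-A(x)$. Therefore
$$
\log L(1,\chi)\ge\sum_{j\le x}a(j)\Big(\frac1{j\log j}-\frac1{x\log x}\Big)-\log\log x-\gamma-\frac1{\log x}-\frac{2.01}{\log^2x}.
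$$
The terms of the sum are nonnegative. Keep only the powers of the primes $p\le11$. Their total falls short of $-\sum_{p\le11}\log\big((1-1/p)(1-\chi(p)/p)\big)$ by at most
$$
2\sum_{p\le11}\sum_{i\ge1}\min\Big(\frac1{ip^i},\frac{\log p}{400\log400}\Big)<0.026.
$$
Also $1/\log x+2.01/\log^2x<0.223$, while $\prod_{p\le11}(1-1/p)^{-1}=77/16$ and $\prod_{p>11}(1-p^{-2})>0.977$. Hence
$$
E>0.977\cdot\frac{77}{16}\cdot\frac{e^{-\gamma-0.249}}{2\log w}>\frac1{\log w}.\qedhere
$$
\end{proof}

\begin{prop}\label{bound}
Let $n$ be a positive integer such that either $n/9\le m\le n$, or $3\mid d$ and $m=3n$. Assume that $s\ge\frac23\sqrt n\,E$.
\begin{enumerate}[(i)]
\item If $\mu\le1/6$, then $n<10^{12}$.
\item If $\mu\le1/4$, $m=n$, and $4\mid Q(v-v')$ for all $v,v'\in S$, then $n<10^{16}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $n\ge10^{12}$. The assumptions on $m$ give $10^4\le D\le168n$, so Lemma \ref{grh} applies and $s\ge s_0:=2\sqrt n/(3\log w)$. Take $k=6$ in (i) and $k=4$ in (ii). Put
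$$
c=k-1,\quad u=w+c,\quad z=\frac cu,\quad P=\sqrt{ks_0}-c,\quad g(r)=\frac{kr^3}{(r+c)^3}.
$$
Then $P>w$, and for $p\le P^2$,
$$
\frac1{\nu_p}-\frac1{s_0}=\int_p^{P^2}g(\sqrt x)\,\frac{dx}{x^2}.
$$
By \cite[Theorem 13]{RS}, the sum of $\Lambda(j)$ over the proper prime powers $j\le x$ is less than $1.43\sqrt x$. The product of the primes dividing $6d$ is at most $66$, and $\log66<1.43c$. Hence
$$
\sum_{p\le x,\ p\nmid6d}a(p)\ge\sum_{j\le x}a(j)-2.86(\sqrt x+c).
$$
Since $\sum_{j\le x}a(j)=x^2A'(x)$, Proposition \ref{sieve} gives
\begin{equation}\label{int}
\log\frac{2m}\delta\ge\int_{w^2}^{P^2}g(\sqrt x)\,dA(x)-\frac{5.72k}u.
\end{equation}

Insert Lemma \ref{grh}(i). The term $-\eta$ contributes a positive amount. The term $\log x$ contributes
$$
2k\int_w^P\frac{r^2\,dr}{(r+c)^3}\ge k\Big(\log\frac{ks_0}{u^2}-4z+z^2\Big).
$$
After integration by parts, the contribution of $\epsilon$ is at most
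$$
2w\Big(\frac{g(w)}w+\int_w^\infty\frac{g'(r)}r\,dr+\frac{g(P)}P\Big)\le k\Big(2-3z+z^2+\frac{2w}{\sqrt{ks_0}}\Big)
$$
in absolute value. Thus \eqref{int} implies
\begin{equation}\label{final}
k\Big(\log\frac{ks_0}{u^2}-2-\frac{c+6}u-\frac{2w}{\sqrt{ks_0}}\Big)\le\log\frac{2m}\delta.
\end{equation}

In (i) the right side is at most $\log6n$. At $n=10^{12}$ we have $w=21.35\ldots$ and $s_0>2.17\cdot10^5$. The left side exceeds $30.4$, while $\log6n<29.5$.

In (ii) the right side is $\log(n/2)$. At $n=10^{16}$ we have $w=26.46\ldots$ and $s_0>2.03\cdot10^7$. The left side exceeds $36.5$, while $\log(n/2)<36.2$.

For $n\ge10^{12}$, the last two quotients on the left of \eqref{final} decrease, and the derivative of $\log(s_0/u^2)$ with respect to $\log n$ exceeds $0.4$. As $0.4k>1$, the inequality also fails for all larger $n$.
\end{proof}

\section{The fourteen candidates}

Table 2 lists the forms left open by \cite{JKS,O}. We denote by $L(\Delta)$ the one of discriminant $\Delta$. (The form $L(896)$ has even cross terms, and is usually listed under its determinant 224.) For each form the table gives a basis of a sublattice of some $M(d)$, and congruences that define this sublattice. To check an entry, evaluate $Q$ and $B$ on the basis, note that the basis satisfies the congruences, and compare discriminants. In the four starred rows the sublattice carries three times the form, so that $n$ corresponds to the norm $3n$.

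\begin{table}[ht]
\caption{The fourteen candidates}
\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|r|l|c|l|l|}
\hline
$\Delta$ & form & $d$ & basis & congruences\\
\hline
297 & $[1,6,13,3,1,0]$ & 33 & $(2,0,0),(0,-4,0),(1,-1,3)$ & $3\mid c$\\
\hline
3375 & $[2,15,32,15,1,0]$ & 15 & $(2,2,0),(0,0,2),(-7,8,1)$ & $15\mid a-b$\\
240 & $[1,5,13,2,1,1]$ & 15 & $(2,0,0),(1,2,1),(1,-6,1)$ & $8\mid b-2c$\\
$^*720$ & $[3,5,15,3,3,3]$ & 15 & $(6,0,0),(3,-6,1),(3,6,3)$ & in $L(240)$, $3\mid a$, $3\mid b$\\
2160 & $[5,9,15,9,3,3]$ & 15 & $(1,2,1),(6,0,0),(3,-6,1)$ & in $L(240)$, $3\mid a+b$\\
$^*405$ & $[2,5,11,2,2,1]$ & 15 & $(3,0,1),(-3,6,1),(-6,-6,2)$ & $3\mid a$, $9\mid a+b-3c$\\
$^*1620$ & $[5,8,11,-4,1,2]$ & 15 & $(-3,6,1),(6,0,2),(-9,-6,1)$ & in $L(405)$, $4\mid b-2c$\\
\hline
1125 & $[1,10,29,5,1,0]$ & 5 & $(1,-1,0),(2,2,-3),(1,0,3)$ & $5\mid a+b-2c$, $3\mid c$\\
10125 & $[9,11,29,-4,3,6]$ & 5 & $(3,-3,0),(-1,-3,3),(1,0,3)$ & in $L(1125)$, $3\mid b$\\
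\hline
2592 & $[5,9,17,6,5,3]$ & 2 & $(3,0,1),(0,3,3),(0,-3,5)$ & $3\mid a$, $3\mid b$, $8\mid3a+b-c$\\
\hline
8232 & $[5,13,33,-6,3,1]$ & 42 & $(2,4,0),(3,-1,1),(9,-3,-1)$ & $7\mid b-2a$, $4\mid b+c$\\
$^*24696$ & $[11,15,39,-3,6,3]$ & 42 & $(9,-3,-1),(6,12,0),(-9,3,-3)$ & in $L(8232)$, $3\mid a$, $3\mid b$\\
\hline
4536 & $[5,9,27,0,3,3]$ & 14 & $(1,0,0),(3,-3,0),(3,3,-6)$ & $3\mid b$, $6\mid c$\\
896 & $[3,6,14,4,2,2]$ & 14 & $(1,1,-2),(-1,1,-1),(3,-3,-1)$ & $8\mid a+3b+2c$\\
\hline
\end{tabular}
\end{table}

In each proof below, $n$ is an exception of the form $L$ under discussion. We write $R=R(n,M)$, or $R=R(3n,M)$ in a starred row. Thus $R$ is nonempty and disjoint from $L$. If $L_p=M_p$ and $p^2\mid n$, then $n/p^2$ is also an exception. In particular, a reduced exception prime to $[M:L]$ is squarefree.

\begin{prop}\label{p1}
Every reduced exception of $L(297)$ or $L(3375)$ is less than $10^{12}$.
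\end{prop}

\begin{proof}
Let $L=L(297)$. Here $Q\equiv a^2+c^2\Mod3$, so $n\not\equiv2\Mod3$. If $3\mid n$, then $R\subset L$. Hence $n\equiv1\Mod3$, and each $v\in R$ has $3\mid a$ and $3\nmid c$. The vectors $u=(\pm1,1,1)$ have norm $2$, and $B(v,u)\equiv2c\Mod3$. If $B(v,u)$ were even, $\tau_uv$ would lie in $R\cap L$. So every $v\in R$ has the third direction.

By Witt's theorem, the condition $3\mid a$, $3\nmid c$ has two translates. Thus $R$ is confined to a cell with $t=1$ and $N=6$. By Lemma \ref{adm}, a character $\psi$ as there has conductor dividing $3$ and satisfies $\psi(11)=1$, so it is trivial. Lemma \ref{count} gives $s\ge1.36\sqrt n\,E$, and Proposition \ref{bound} applies.

Let $L=L(3375)$. Then $4n$ is twice a square modulo $15$. Every $v\in R$ has $a\equiv\pm b\Mod3$, and also $a\equiv\pm b\Mod5$ if $5\nmid n$. If $5\mid n$, Lemma \ref{orbit} gives $v\in R$ with $5\mid a$ and $5\mid b$. So if $(n,15)>1$, a change of sign produces a vector of $R\cap L$. Hence $(n,15)=1$, and $a\equiv\pm4b\Mod{15}$ on $R$.

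If $a\equiv c\Mod4$, then
$$
\Big(\frac{a+15c}4,\ b,\ \frac{a-c}4\Big)\in R,
$$
and its first coordinate is $\pm b$ modulo $15$, which is impossible. The same holds with $-c$ for $c$. So $a\not\equiv\pm c\Mod4$, which means that $v$ has direction $(2,2,0)$. The vectors with this direction, $a\equiv4b\Mod{15}$ and $(a,15)=1$ form a cell with $N=3\cdot2\cdot2$, and $R$ is confined to it with $t=2$.

A nontrivial $\psi$ would belong to $\q(\sqrt e)$ with $e\in\{5,-3,-15\}$. Lemma \ref{adm}(i) applies at $3$ and at $5$ to $(2,2,0)$ and $(0,0,2)$, whose norms are $2$ and $15$. The Hilbert symbols $(30,5)_3$, $(30,-3)_5$ and $(30,-15)_3$ are all $-1$, so the cell is admissible. Finally $s\ge1.01\sqrt n\,E$, and Proposition \ref{bound} applies.
\end{proof}

For $M=M(15)$, put $M'=\{v\in M:b\equiv2c\Mod4\}$. It is generated by $2M$ and the sums $u_i+u_j$, so it is stable under $K$. Its vectors of even norm lie in $2M$. A vector of odd norm outside $M'$ lies in $(0,2,0)+2M$, and its norm is $1$ modulo $4$. The next lemma is a dyadic version of the lemma of Jones used in \cite{KO}.

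\begin{lem}\label{jones}
If $(a,b,c)\in(0,2,0)+2M$ and $(a,c)\ne(0,0)$, then there is a vector $(a',b,c')\in M'$ of the same norm with $c'$ odd.
\end{lem}

\begin{proof}
In $\q(\sqrt{-15})$ we have $(2)=\mathfrak p\bar{\mathfrak p}$, and $(1+\sqrt{-15})/4$ has norm one and generates $\mathfrak p\bar{\mathfrak p}^{-1}$. The nonzero integer $(a+c\sqrt{-15})/2$ is divisible by $2$. Multiplying it by a suitable power of that generator gives an integer $(a'+c'\sqrt{-15})/2$ lying in $\mathfrak p$ but not in $\bar{\mathfrak p}$. Then $a'$ and $c'$ are odd.
\end{proof}

\begin{prop}\label{p2}
Every reduced exception of $L(240)$, $L(720)$ or $L(2160)$ is less than $10^{12}$.
\end{prop}

\begin{proof}
Let $n$ be any exception of $L=L(240)$. We have $2M'\subset L\subset M'$, and the vectors of even norm in $L_2$ lie in $2M'_2$. By Lemma \ref{orbit}, $n$ is odd and $R$ meets $M'$. Let $v\in R\cap M'$. If $c$ were odd, one of $(a,\pm b,c)$ would lie in $L$. So $c$ is even and $b\equiv2c+4\Mod8$.

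If $n\equiv1\Mod4$, then $a\equiv2\Mod4$, $4\mid c$ and $b\ne0$. Lemma \ref{jones}, applied to $(b,a,c)$, gives a vector of $R\cap M'$ with odd last coordinate, which we have just excluded. Hence $n\equiv3\Mod4$ and $R\subset M'$. Each $v\in R$ then has $4\mid a$, $8\mid b$ and $c\equiv2\Mod4$. That is,
$$
R\subset C=(0,0,2)+2M'.
$$

There are six classes of odd norm in $M'/2M'$. The group $K$ permutes the three nonzero classes of $M'/2M$ transitively. At $2$, the reflection in $(2,2,2)$, a vector of norm $17$, exchanges the two classes above $(0,0,2)$. So $t=1$ and $N=6$. The cell contains vectors of all odd norms modulo $8$, so it is admissible by Lemma \ref{adm}. For a squarefree exception $m$ of $L(240)$ we therefore have $s\ge2.02\sqrt m\,E$ if $3\nmid m$, and $s\ge1.01\sqrt m\,E$ if $3\mid m$.

Now let $n$ be a reduced exception of one of the three forms. For $L(240)$ take $m=n$. The sublattice $L(720)$ consists of the vectors of $L(240)$ with norm divisible by $3$. In this case $n$ is squarefree, and we take $m=3n$ if $3\nmid n$ and $m=n/3$ otherwise. The map $a\mapsto-a$ preserves $L(240)$. So $L(2160)$ represents, locally or globally, exactly those integers $\not\equiv1\Mod3$ that $L(240)$ does. In this case $n=m$, or $n=9m$ with $m\equiv1\Mod3$, for a squarefree exception $m$ of $L(240)$. In all cases $s\ge\frac23\sqrt n\,E$, and Proposition \ref{bound} applies.
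\end{proof}

\begin{prop}\label{p3}
Every reduced exception of $L(405)$ or $L(1620)$ is less than $10^{12}$.
\end{prop}

\begin{proof}
A vector of $R$ has the form $(3a',3b',c)$ with $4n=3(a'^2+b'^2)+5c^2$. It lies in $L(405)$ if $a'+b'\equiv c\Mod3$. If $3\mid n$, local solubility gives $n/3\not\equiv1\Mod3$. Then $3\mid c$ and $a'\equiv\pm b'\Mod3$, so a change of signs moves the vector into $L(405)$. If $3\nmid n$, the same is true unless $3\mid a'$ and $3\mid b'$.

Thus an exception of $L(405)$ is prime to $3$, and
$$
R\subset C=\{v:9\mid a,\ 9\mid b,\ 3\nmid c\}.
$$
Let $H=\{v\in M:3\mid Q(v)\}$. Then $C$ corresponds to one of the nine lines of $H/3H$ with $c\ne0$. Each of these contains a $3$-adic vector of norm $15$, so $t=1$ and $N=9$. A character $\psi$ has conductor dividing $3$ and satisfies $\psi(5)=1$, so $C$ is admissible. For reduced $n$ we apply Proposition \ref{bound} with $m=3n$ and $s\ge1.01\sqrt m\,E$.

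Now let $n$ be a reduced exception of $L(1620)=L(405)\cap M'$. If $n$ is even, then $4\mid n$, and $n/4$ is a squarefree exception of $L(405)$. We then take $m=3n/4$.

If $n$ is odd, $R$ meets $M'$ by Lemma \ref{orbit}. Changes of sign preserve $M'$, so $3\nmid n$ and $R\cap M'\subset C$. By Lemma \ref{jones}, $9\mid b$ for every vector of $R$. For a vector of $R$ outside $M'$ we also have $(b,a,c)\in R$, so $9\mid a$. Hence $R\subset C$, and we take $m=3n$ as before.
\end{proof}

\begin{prop}\label{p4}
Every reduced exception of $L(1125)$ or $L(10125)$ is less than $10^{12}$.
\end{prop}

\begin{proof}
Write $v=a_1e_1+a_2e_2+a_3e_3$ and $f_0=(1,1,1)$. The quotient of $M/5M$ by its radical $\langle f_0\rangle$ is an anisotropic plane. Its lines with square norms are the three spanned by the $e_i-e_j$. Since $n\equiv0,\pm1\Mod5$, each $v\in R$ satisfies $a_i+a_j\equiv2a_k\Mod5$ for some ordering of the indices, and for all orderings if $5\mid n$.

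We also have $2Q\equiv a_1^2+a_2^2+a_3^2\Mod3$. If $3\mid n$, then $9\mid n$, and three times a suitably permuted vector of norm $n/9$ lies in $L$. So $3\nmid n$, and $n\equiv2\Mod3$ if $L=L(10125)$. If $5\mid n$, a permutation moves any $v\in R$ into $L$. Hence $(n,15)=1$.

Let $i_5(v)$ be the index $k$ above, which is now unique. If $n\equiv2\Mod3$, let $i_3(v)$ be the position of the only coordinate prime to $3$. If $n\equiv1\Mod3$, let it be the position of the only coordinate divisible by $3$. The three directions are $e_1,e_2,e_3$, each of norm $2$. We use the following move.
\begin{quote}
$(*)$ If $B(v,e_k)$ is even, then $\tau_{e_k}v\in R$. This leaves $i_3$ unchanged, and acts on $i_5$ by the transposition $\pi_k$ that fixes $k$.
\end{quote}

{\bf (i) $n\equiv2\Mod3$.} If $i_3(v)\ne i_5(v)$, a permutation moves $v$ into $L(10125)\subset L(1125)$. So $i_3(v)=i_5(v)$ on $R$, and by $(*)$ the vector $v$ has the direction with that same index. Thus $R$ is confined to a cell with $t=3$ and $N=27$. It is admissible by Lemma \ref{adm}; at $5$, use the orthogonal vectors $(1,-1,0)$ and $(1,1,-2)$, of norms $1$ and $3$. Since $s\ge0.87\sqrt n\,E$, Proposition \ref{bound} applies.

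{\bf (ii) $n\equiv1\Mod3$.} Now $L=L(1125)$, and $i_3(v)\ne i_5(v)$ on $R$. Applying $(*)$ to the third index shows that $v$ has a direction, whose index $i_2(v)$ is $i_3(v)$ or $i_5(v)$. In this case we count trajectories, in the manner of Linnik.

Put $f_k=f_0-2e_k$ for $k=1,2,3$. The vectors $f_0,\dots,f_3$ span the four isotropic lines modulo $3$. Each $v\in R$ is orthogonal to two of them modulo $3$, and their indices form the set $\{0,i_3(v)\}$ or its complement. For either index $j$ we have $\tau_{f_j}v\in R$. This vector is again orthogonal to $f_j$ modulo $3$, is congruent to $v$ modulo $2$, and has $i_5=\pi_j(i_5(v))$, where $\pi_0$ is the identity.

Choose $v_0\in R$ and one of its two indices $j_1$. Define $v_h=\tau_{f_{j_h}}v_{h-1}$, and let $j_{h+1}$ be the index of $v_h$ other than $j_h$. The value $i_2$ is constant along this trajectory. Given $j_h$, the index $j_{h+1}$ is determined by $i_3(v_h)$. For this there is one possibility if $i_5(v_h)\ne i_2$, and there are two if $i_5(v_h)=i_2$.

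The second case cannot occur at both $h-1$ and $h+1$. Otherwise $\pi_{j_h}(i_2)=\pi_{j_{h+1}}(i_2)$, so $\{j_h,j_{h+1}\}=\{0,i_2\}$, and then $i_3(v_h)=i_2=i_5(v_h)$. There are $36$ choices for $i_2$, $i_5(v_0)$ and $j_1$. Hence at most $36\cdot2^{(l+1)/2}$ words $j_1\cdots j_l$ occur.

The lattices $\tau_{f_{j_1}}\cdots\tau_{f_{j_h}}M_3$ form a path without backtracking in the tree of $3$-neighbours (see \cite{SP}), and each contains $v_0$. So $M_3$ has coordinates, depending only on the word, in which $Q=xy+\varepsilon z^2$ with $\varepsilon$ a unit, and the two ends of the path intersect in $\{3^l\mid x\}$. Two starting vectors $v_0,v_0'$ with the same word therefore satisfy $3^l\mid Q(v_0\pm v_0')$ for one of the signs. Choose $l$ with $4n<3^l\le12n$. Then $v_0'=\mp v_0$, and hence
$$
r(n,M)\le36\cdot2^{(l+1)/2}<51(12n)^{0.316}.
$$
If $n\ge10^{12}$, Lemmas \ref{count} and \ref{grh} give $r(n,M)>5.24\sqrt n/\log w$. At $n=10^{12}$ the upper bound is less than $7\cdot10^5$ and the lower bound exceeds $1.7\cdot10^6$. The ratio of the lower bound to the upper one increases with $n$, so $n<10^{12}$.
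\end{proof}

\begin{prop}\label{p5}
Every reduced exception of $L(2592)$ is less than $10^{12}$.
\end{prop}

\begin{proof}
Local solubility gives $n\equiv2\Mod3$ or $9\mid n$, and $\mathrm{ord}_2n\ne1,3$. If $n\equiv2\Mod3$, each vector of $R$ can be permuted so that $3\mid a$ and $3\mid b$. If $9\mid n$, then $R$ meets $3M$. Take $v\in R$ with $3\mid a$ and $3\mid b$.

If $16\mid n$, then $v\in4M$, so $v\in L$. If $\mathrm{ord}_2n=2$, then $v\in L$ after changing, if necessary, the sign of an odd coordinate of $v/2$. So $n$ is odd and exactly one coordinate of $v$ is even.

Suppose that $c$ is odd, and say $a$ is even. Then $c-a\equiv\pm b$ or $\pm3b\Mod8$, and accordingly $(-a,\pm b,c)$ or $(\pm b,a,c)$ lies in $L$. Hence $c$ is even. This also excludes $9\mid n$, since a vector of $3M$ can be permuted freely.

Choose the sign of $b$ so that $a\equiv b\Mod4$. The numbers $\pm(3a-b)$ are $2$ and $6$ modulo $8$, and $4\mid3a+b$. As $c$ is congruent to none of these three, $c\equiv3a+b+4\equiv b-a\Mod8$. Thus $v$ lies in the cell
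$$
v\equiv\pm(1,1,0)\Mod{4M},\qquad v\equiv\pm(0,0,2)\Mod{3M},
$$
where the signs are independent. The $2$-adic vectors of norm one fill $24$ classes modulo $4$. So $N=12\cdot3$, and $t=6$. At $2$, Lemma \ref{adm}(i) applies to $(1,1,0)$, $(1,-1,2)$ and $(1,-3,4)$, of norms $1$, $3$ and $13$. Together with parts (ii) and (iii), this shows that the cell is admissible. Since $s\ge0.92\sqrt n\,E$, Proposition \ref{bound} applies.
\end{proof}

\begin{prop}\label{p6}
Every reduced exception of $L(8232)$ or $L(24696)$ is less than $10^{12}$.
\end{prop}

\begin{proof}
Let $n$ be any exception of $L=L(8232)$. Then $n$ is odd or divisible by $4$, and $n$ is zero or a nonsquare modulo $7$. A signed permutation of $a,b$ brings any $v\in R$ to one with $b\equiv2a\Mod7$. If $4\mid n$, then $v\in2M$, so $v\in L$. If $c$ is odd, one of $(a,b,\pm c)$ lies in $L$. So $n$ is odd, $c$ is even, and $a\equiv c\not\equiv b\Mod4$. In other words, $v\equiv(0,2,0)\Mod{2M}$. Also $7\nmid n$, since otherwise $(b,a,c)\in L$.

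Consider the $24$ pairs formed by a line of nonsquare norm in the $(a,b)$-plane modulo $7$ and an odd class modulo $2$. The group $K$ is transitive on them. Its action commutes with the involution that replaces the line by its orthogonal line and adds $(2,2,0)$ to the class. Indeed, $(2,2,0)$ is the only nonzero class of even norm. So the union of the two pairs
$$
\big(b\equiv2a,\ (0,2,0)\big)\quad\text{and}\quad\big(a\equiv-2b,\ (2,0,0)\big)
$$
defines a cell with $N=12$, and $R$ is confined to it with $t=2$. A character $\psi$ has conductor dividing $7$ and satisfies $\psi(3)=1$, so the cell is admissible.

For a squarefree exception $m$ of $L(8232)$ we have $s\ge1.61\sqrt m\,E$ if $3\nmid m$, and $s\ge0.8\sqrt m\,E$ otherwise. For a reduced exception $n$ of $L(8232)$, take $m=n$. The sublattice $L(24696)$ consists of the vectors of $L(8232)$ with norm divisible by $3$. For it, take $m=3n$ or $m=n/3$, as for $L(720)$. Proposition \ref{bound} applies in each case.
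\end{proof}

\begin{prop}\label{p7}
Every reduced exception of $L(4536)$ is less than $10^{12}$, and every reduced exception of $L(896)$ is less than $10^{16}$.
\end{prop}

\begin{proof}
In $M=M(14)$, the only nonzero class of even norm modulo $2$ is $(1,1,1)$, and $2Q\equiv a^2+b^2+c^2\Mod3$.

Let $L=L(4536)$. Then $n$ is odd or divisible by $4$, and $n\equiv2\Mod3$ or $9\mid n$. In particular each vector of $R$ has an even coordinate. If $9\mid n$, a suitably permuted vector of $R\cap3M$ lies in $L$. So $n\equiv2\Mod3$, and each $v\in R$ can be permuted so that $3\mid b$ and $3\mid c$. Then $b$ and $c$ must both be odd. Hence $n$ is odd, and
$$
v\equiv(0,1,1)\Mod2,\qquad v\equiv\pm(1,0,0)\Mod3.
$$
This cell has $N=18$ and $t=3$, and it is admissible by Lemma \ref{adm}. Since $s\ge0.69\sqrt n\,E$, Proposition \ref{bound}(i) applies.

Let $L=L(896)$. The identity
$$
51\,[3,6,14,4,2,2]=17(3x+y+z)^2+(17y+5z)^2+672z^2
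$$
shows that either $16\mid n$, or $n=2^jn'$ with $j\le3$ and $n'\equiv3\Mod4$. Every vector of $M$ can be permuted so that $a\equiv b\Mod2$. For such a vector we use the new coordinates
$$
X=\frac{b-a}2,\qquad Y=\frac{a+b}2,\qquad Z=a+b+c.
$$
Then $Q=X^2+(Y-Z)^2+2Y^2+4Z^2$, and the vector lies in $L$ if and only if $4\mid X+Z$. Exchanging $a$ and $b$ changes the sign of $X$. So $X\not\equiv\pm Z\Mod4$ for the vectors of $R$.

If $Q\equiv3\Mod4$, then $Y$ is odd and $X\equiv Z\Mod2$. If $Q\equiv6\Mod8$, then $a,b,c$ are odd. They are not all congruent modulo $4$, since that would give $Q\equiv2\Mod8$. So after a permutation both $X$ and $Z$ are odd, which excludes $j=1$. Applying these two remarks to $v/2$ excludes $j=2$ and $j=3$. If $16\mid n$, permuting $v/4$ so that its first two coordinates have equal parity puts $v$ in $L$. Hence $n\equiv3\Mod4$, and each vector of $R$ can be permuted into
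$$
C=\{Y\text{ odd},\ X\text{ and }Z\text{ even},\ X\not\equiv Z\Mod4\}.
$$

We check that $C$ is a cell. For $v$ of norm $3$ modulo $4$, let $J(v)$ be generated by all $u$ of norm $3$ modulo $4$ with $B(u,v)$ even. If the first two coordinates of $v$ have equal parity, then
$$
J(v)=\{a\equiv b\Mod2,\ X\equiv Z\Mod2\}.
$$
So there are three lattices $J(v)$. The sets $v+2J(v)$ partition the vectors of norm $3$ modulo $4$ into twelve classes, which $K$ permutes. The four classes in the lattice just displayed are represented by
$$
(X,Y,Z)=(0,1,0),\ (0,1,2),\ (1,1,-1),\ (-1,1,-1),
$$
and the second of them is $C$. Their norms $3,19,11,11$ are all $3$ modulo $8$, so $K$ is transitive by Witt's theorem. Thus $N=12$ and $t=3$.

In the original coordinates, $C$ contains $(1,1,0)$ and $(-1,3,-2)$, of norms $19$ and $7$. The first is orthogonal to $(1,-1,0)$, of norm $1$. So $C$ is admissible by Lemma \ref{adm}. Two vectors of $C$ differ by an element of $2M$, and $s\ge0.69\sqrt n\,E$. Proposition \ref{bound}(ii) now gives $n<10^{16}$.
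\end{proof}

\begin{thm}\label{main}
Let $f$ be one of the fourteen forms in Table 2. Put $N_f=10^{16}$ if $f=[3,6,14,4,2,2]$, and $N_f=10^{12}$ otherwise.
\begin{enumerate}[(i)]
\item Every exception of $f$ is a square multiple of an exception less than $N_f$.
\item The form $f$ represents every squarefree integer $n\ge N_f$ that it represents locally.
\item The form $f$ is regular if and only if it has no exception less than $N_f$.
\end{enumerate}
\end{thm}

\begin{proof}
Every exception is a square multiple of a reduced one. So (i) follows from Propositions \ref{p1} and \ref{p2}--\ref{p7}, and (ii) and (iii) follow from (i).
\end{proof}

\begin{rmk}
The proofs show that an exception of $L(720)$ or $L(2160)$ yields one of $L(240)$. Likewise, exceptions of $L(1620)$, $L(10125)$ and $L(24696)$ yield exceptions of $L(405)$, $L(1125)$ and $L(8232)$, respectively. Hence there are exactly 913 classes of primitive regular ternary forms if and only if the nine forms $L(\Delta)$ with
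$$
\Delta=240,\ 297,\ 405,\ 896,\ 1125,\ 2592,\ 3375,\ 4536,\ 8232
$$
have no squarefree exception below $N_f$. Initial ranges were tested numerically in \cite{JKS,LO}. We have not used those tests, and we do not claim that they reach $N_f$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CC} J. Cilleruelo and A. C\'ordoba, {\em Trigonometric polynomials and lattice points}, Proc. Amer. Math. Soc. {\bf 115} (1992), 899--905.

\bibitem{De} P. Deligne, {\em La conjecture de Weil. I}, Publ. Math. IH\'ES {\bf 43} (1974), 273--307.

\bibitem{D} L. E. Dickson, {\em Ternary quadratic forms and congruences}, Ann. of Math. {\bf 28} (1927), 333--341.

\bibitem{DS} W. Duke and R. Schulze-Pillot, {\em Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. {\bf 99} (1990), 49--57.

\bibitem{EMV} J. S. Ellenberg, P. Michel and A. Venkatesh, {\em Linnik's ergodic method and the distribution of integer points on spheres}, in: Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013, 119--185.

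\bibitem{G} P. X. Gallagher, {\em A larger sieve}, Acta Arith. {\bf 18} (1971), 77--81.

\bibitem{JL} H. Jacquet and R. P. Langlands, {\em Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{JKS} W. C. Jagy, I. Kaplansky and A. Schiemann, {\em There are 913 regular ternary forms}, Mathematika {\bf 44} (1997), 332--341.

\bibitem{JP} B. W. Jones and G. Pall, {\em Regular and semi-regular positive ternary quadratic forms}, Acta Math. {\bf 70} (1939), 165--191.

\bibitem{KO} M. Kim and B.-K. Oh, {\em Regular ternary triangular forms}, arXiv preprint, March 2019.

\bibitem{Ki} Y. Kitaoka, {\em Arithmetic of quadratic forms}, Cambridge University Press, 1993.

\bibitem{LLS} Y. Lamzouri, X. Li and K. Soundararajan, {\em Conditional bounds for the least quadratic non-residue and related problems}, Math. Comp. {\bf 84} (2015), 2391--2412; arXiv:1309.3595.

\bibitem{LO} R. J. Lemke Oliver, {\em Representation by ternary quadratic forms}, Bull. Lond. Math. Soc. {\bf 46} (2014), 1237--1247.

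\bibitem{Li} Yu. V. Linnik, {\em Ergodic properties of algebraic fields}, Springer, 1968.

\bibitem{Liu} B. Liu, {\em On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem{O} B.-K. Oh, {\em Regular positive ternary quadratic forms}, Acta Arith. {\bf 147} (2011), 233--243.

\bibitem{OM} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.

\bibitem{OS} K. Ono and K. Soundararajan, {\em Ramanujan's ternary quadratic form}, Invent. Math. {\bf 130} (1997), 415--454.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, {\em Approximate formulas for some functions of prime numbers}, Illinois J. Math. {\bf 6} (1962), 64--94.

\bibitem{SP} R. Schulze-Pillot, {\em Darstellung durch definite tern\"are quadratische Formen}, J. Number Theory {\bf 14} (1982), 237--250.

\bibitem{Wa} S. Wang, {\em Sun's conjecture on a certain ternary quadratic form}, arXiv:2611.14161.

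\bibitem{W1} G. L. Watson, {\em Some problems in the theory of numbers}, Ph.D. thesis, University of London, 1953.

\bibitem{W2} G. L. Watson, {\em One-class genera of positive ternary quadratic forms}, Mathematika {\bf 19} (1972), 96--104.

\end{thebibliography}
\end{document}
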